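\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{On bodies with congruent conical sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A20, 52A30, 44A12}

\keywords{convex body, congruent sections, circular cone, unique determination}

\begin{abstract}
We prove that two convex bodies in $\R^n$, $n\geq 3$, containing the origin in their interiors coincide if their sections by every circular cone of a fixed aperture with apex at the origin are congruent. The aperture is arbitrary and no smoothness is assumed. This settles a problem studied by N.~Zhang, who treated directly congruent sections of $C^2$ bodies in $\R^3$. For $n\neq 4$ the result holds for all star bodies, under a weaker hypothesis. We also show that a closed subset of the sphere is determined, up to a null set, by the measures of its intersections with the caps of any one radius other than $\pi/2$.
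\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to answer, in all dimensions, the following question on sections by cones, which was studied by N.~Zhang \cite{Z}.

\begin{prob}\label{p1}
Let $n\geq 3$ and $0<\alpha<\pi/2$, and let $K$ and $L$ be convex bodies in $\R^n$ containing the origin in their interiors. Assume that $K\cap C_\alpha(\xi)$ is congruent to $L\cap C_\alpha(\xi)$ for every $\xi\in S^{n-1}$. Must $K$ be equal to $L$?
\end{prob}
Here, $C_\alpha(\xi):=\{x\in\R^n:\langle x,\xi\rangle=|x|\cos\alpha\}$, and two sets are congruent if an isometry of $\R^n$ maps one onto the other. Nothing is assumed about the dependence of this isometry on $\xi$.

For $\alpha=\pi/2$ the cones become hyperplanes, and the pair $K$, $-K$ shows that the conclusion fails. For that classical case we refer to Gardner \cite[Chapter 7]{Ga}, Ryabogin \cite{R}, and Myroshnychenko and Ryabogin \cite{MR}. For $\alpha<\pi/2$, the theorems of Ungar \cite{U} and Schneider \cite{S1,S2} on integrals over caps and subspheres divide the apertures into two classes. Outside a countable set of values of $\alpha$, the areas of the conical sections already determine the body. The exceptional values form a dense set, and for each of them there are smooth convex bodies, other than balls, all of whose conical sections have the same area. The difficulty of Problem \ref{p1} lies in these values. Zhang \cite{Z} obtained an affirmative answer for every aperture when $n=3$, the boundaries are of class $C^2$, and the sections are directly congruent.

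We remove all three restrictions.

\begin{thm}\label{t1}
Let $n\geq 3$ and $0<\alpha<\pi/2$, and let $K,L\subset\R^n$ be convex bodies containing the origin in their interiors. If $K\cap C_\alpha(\xi)$ is congruent to $L\cap C_\alpha(\xi)$ for every $\xi\in S^{n-1}$, then $K=L$.
\end{thm}

Unless $n=4$ and $\alpha=\pi/4$, much less than congruence is needed.

\begin{thm}\label{t2}
Let $n\geq 3$ and $0<\alpha<\pi/2$, and let $K,L\subset\R^n$ be star bodies such that
\begin{equation}\label{e1}
\vol_{n-1}(K\cap C_\alpha(\xi)\cap rB^n)=\vol_{n-1}(L\cap C_\alpha(\xi)\cap rB^n)
\end{equation}
for all $\xi\in S^{n-1}$ and $r>0$. Then $K=L$ in each of the following cases:
\begin{itemize}
\item[(i)] $n\neq 4$;
\item[(ii)] $n=4$ and $\alpha/\pi$ is irrational;
\item[(iii)] $n=4$, $\alpha\neq\pi/4$, and $K,L$ are convex.
\end{itemize}
\end{thm}
Here, $B^n$ is the Euclidean unit ball. Case (ii) follows from \cite{S1} and is listed for completeness.

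For a dense set of radii, a function on the sphere is not determined by its integrals over the caps of that radius. The usual remedy is to use two radii (see Berenstein and Zalcman \cite{BZ}). Our next result shows that for a large class of sets one radius is enough.

\begin{thm}\label{t3}
Let $n\geq 3$ and $\alpha\in(0,\pi)$, $\alpha\neq\pi/2$. Let $E,F\subset S^{n-1}$ be measurable sets with nowhere dense boundaries. If $E$ and $F$ have the same measure in every cap of radius $\alpha$, then they differ by a set of measure zero.
\end{thm}
This applies to open sets, to closed sets, and to Jordan measurable sets.

The idea is to compose both radial functions with the same function of one variable. The difference of the compositions has zero integrals over all subspheres of radius $\alpha$, and it can be made constant on an open set. For $n\neq4$ its expansion in spherical harmonics has large gaps, and we conclude by a gap argument going back to Ingham \cite{In} and Kahane \cite{Ka}. An arbitrarily small open set suffices here, whereas the local uniqueness theorem for Euclidean spherical means (see Agranovsky and Kuchment \cite{AK}) requires a ball of the full radius. In $\R^4$ the gaps may be bounded. There we use rapidly oscillating compositions and test them against Gaussian wave packets, a technique from the work of Bargmann \cite{Ba} and C\'ordoba and Fefferman \cite{CF}. This gives equations for the principal curvatures of the level sets, which have no real solution unless $\alpha=\pi/4$.

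Section \ref{s2} contains the notation and three lemmata. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{s3}, and the proof of Theorem \ref{t1} is completed in Section \ref{s4}.

\section{Notation and auxiliary lemmata}\label{s2}

We write $\langle z,w\rangle=\sum_j z_jw_j$, without conjugation, for both real and complex vectors. The subsphere and the cap of radius $\alpha$ centered at $\xi$ are
$$
S_\alpha(\xi):=S^{n-1}\cap C_\alpha(\xi),\qquad D_\alpha(\xi):=\{\theta\in S^{n-1}:\langle\theta,\xi\rangle\geq\cos\alpha\}.
$$
The natural measure on a sphere of any dimension is denoted by $\sigma$. A {\em star body} is a set $K=\{s\theta:\theta\in S^{n-1},\ 0\leq s\leq\rho_K(\theta)\}$ whose {\em radial function} $\rho_K$ is positive and continuous.

For $u\in L^2(S^{n-1})$, let $u=\sum_{k\geq0}u_k$ be its expansion in spherical harmonics. The {\em spectrum} of $u$ is the set $\{k:u_k\neq0\}$. Let $P_k^{(\lambda)}$, $\lambda>0$, be the Gegenbauer polynomials \cite[Section 4.7]{Sz}, and put
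$$
Z(\lambda):=\{k\geq0:P_k^{(\lambda)}(\cos\alpha)=0\}.
$$
The Funk--Hecke theorem gives the following two facts (see \cite{S1,S2} and \cite[Chapter 3]{Gr}).
\begin{itemize}
\item[(F1)] If a continuous function has zero integral over every $S_\alpha(\xi)$, then its spectrum is contained in $Z(\frac{n-2}{2})$.
\item[(F2)] If a function in $L^2(S^{n-1})$ has zero integral over every $D_\alpha(\xi)$, then its spectrum is contained in $1+Z(\frac n2)$.
\end{itemize}
Since $P_k^{(1)}(\cos\alpha)=\sin((k+1)\alpha)/\sin\alpha$, we have
\begin{equation}\label{e2}
Z(1)=\{k\geq0:e^{2i(k+1)\alpha}=1\}.
\end{equation}

A set $Z$ of nonnegative integers is {\em sparse} if for every $j\geq1$ there are only finitely many $k$ with $k,k+j\in Z$. A sparse set remains sparse when it is shifted or when a point is added to it.

\begin{lem}\label{l1}
If $\lambda>0$, $\lambda\neq1$ and $\cos\alpha\neq0$, then $Z(\lambda)$ is sparse.
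\end{lem}
\begin{proof}
Put $t=\cos\alpha$, and let $q_k$ be the value at $t$ of the orthonormal Gegenbauer polynomial of degree $k$. The three-term recurrence reads $tq_k=b_{k+1}q_{k+1}+b_kq_{k-1}$, where $b_k>0$ and
$$
4b_k^2=\frac{k(k+2\lambda-1)}{(k+\lambda)(k+\lambda-1)}=1+\frac{\lambda(1-\lambda)}{(k+\lambda)(k+\lambda-1)},\qquad k\geq1.
$$
Since $q_0\neq0$, no two consecutive $q_k$ vanish.

Fix $j\geq2$ and suppose that $q_k=q_{k+j}=0$ for infinitely many $k$. For such $k$, the nonzero vector $(q_{k+1},\dots,q_{k+j-1})$ is an eigenvector, with eigenvalue $t$, of the symmetric tridiagonal matrix $J_k$ with zero diagonal and off-diagonal entries $b_{k+2},\dots,b_{k+j-1}$. Let $J$ be the matrix obtained by replacing these entries with $1/2$. Then
$$
J_k=\Big(1+\frac{\lambda(1-\lambda)}{2k^2}\Big)J+O(k^{-3}).
$$
The eigenvalues of a symmetric matrix move by at most the norm of a symmetric perturbation. Hence there is an eigenvalue $\mu$ of $J$ such that
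$$
t=\Big(1+\frac{\lambda(1-\lambda)}{2k^2}\Big)\mu+O(k^{-3})
$$
for infinitely many $k$. This gives first $\mu=t$ and then $\lambda(1-\lambda)t=0$, a contradiction.
\end{proof}

We will use Ingham's inequality \cite{In}: if $\varepsilon>0$ and the real numbers $\omega_j$ are at mutual distances at least $2\pi/\varepsilon$, then
$$
\sum_j|c_j|^2\leq C(\varepsilon)\int_{-\varepsilon}^{\varepsilon}\Big|\sum_jc_je^{i\omega_jt}\Big|^2dt
$$
for every absolutely summable sequence $(c_j)$.

\begin{lem}\label{l2}
Let $u\in L^2(S^{n-1})$ have sparse spectrum. If $u$ is constant on a nonempty open set, then $u$ is constant almost everywhere.
\end{lem}
\begin{proof}
After subtracting a constant, we may assume that $u$ vanishes on the $\varepsilon$-neighborhood of a cap $D$. Let $Z$ be the spectrum of $u$, let $\lambda=(n-2)/2$, and let $\chi$ be a smooth function supported in $D$. The function
$$
w(t,\theta)=\sum_{k\geq0}\cos((k+\lambda)t)\,\chi_k(\theta)
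$$
solves the wave equation $w_{tt}=\Delta w-\lambda^2w$ on the sphere, with initial data $w=\chi$ and $w_t=0$. By finite speed of propagation, $w(t,\cdot)$ is supported within distance $|t|$ of $D$. Thus, for $|t|<\varepsilon$,
\begin{equation}\label{e3}
0=\int u\,w(t,\cdot)\,d\sigma=\sum_{k\in Z}c_k\cos((k+\lambda)t),\qquad c_k=\int u_k\chi\,d\sigma.
\end{equation}
The coefficients $c_k$ decay faster than any power of $k$.

Choose $m$ so that the numbers $\pm(k+\lambda)$ with $k\in Z$, $k>m$, are at mutual distances at least $2\pi/\varepsilon$. The operator $\prod_{k\leq m}(\partial_t^2+(k+\lambda)^2)$ removes the terms with $k\leq m$ from (\ref{e3}) and multiplies each of the others by a nonzero number. By Ingham's inequality, $c_k=0$ for $k>m$. What remains of (\ref{e3}) is a finite sum with distinct frequencies, so all $c_k$ vanish. Since $\chi$ is arbitrary, each $u_k$ vanishes on $D$, and hence everywhere by analyticity.
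\end{proof}

Let $f$ be the restriction to $S^{n-1}$ of a convex function on $\R^n$ which is positively homogeneous of degree one. An example is $f=1/\rho_K$ for a convex body $K$ containing the origin in its interior. Such an $f$ is Lipschitz; we denote its spherical gradient by $\nabla f$. A point $x\in S^{n-1}$ is {\em regular} for $f$ if $\nabla f(x)$ exists and there is a symmetric operator $\nabla^2f(x)$ on $x^\perp$ such that, for $y=\sqrt{1-|v|^2}\,x+v$ with $v\in x^\perp$, $v\to0$,
\begin{align}
f(y)&=f(x)+\langle\nabla f(x),v\rangle+\tfrac12\langle\nabla^2f(x)v,v\rangle+o(|v|^2),\label{e4}\\
\nabla f(y)&=\nabla f(x)+\nabla^2f(x)v-\langle\nabla f(x),v\rangle x+o(|v|),\label{e5}
\end{align}
the second formula being required wherever $\nabla f(y)$ exists. By Alexandrov's theorem (see \cite[Theorem 14.25]{V}) and homogeneity, almost every point of the sphere is regular.

We also recall that a locally Lipschitz function is differentiable almost everywhere, and that two such functions have equal gradients almost everywhere on the set where they agree \cite[Section 3.1]{EG}.

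\begin{lem}\label{l3}
Let $G\subset S^{n-1}$ and $T:G\to S^{n-1}$. Suppose that for each $x\in G$ there is $c>0$ such that $|T(y)-T(x)|\geq c|y-x|$ whenever $y\in G$ and $|y-x|<c$. Then the preimage under $T$ of every null set is a null set.
\end{lem}
\begin{proof}
Let $G_j$ be the set of points for which $c=1/j$ works, and split $G_j$ into finitely many parts of diameter less than $1/j$. On each part, $T$ is injective and has a Lipschitz inverse, which maps null sets to null sets. Countably many such parts cover $G$.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{s3}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $u=1_E-1_F$. Since $n/2\neq1$, the spectrum of $u$ is sparse by (F2) and Lemma \ref{l1}. Some cap misses $\partial E\cup\partial F$, and $u$ is constant on this cap. By Lemma \ref{l2}, $u$ is constant almost everywhere. The constant is zero because the integrals of $u$ over the caps $D_\alpha(\xi)$ vanish.
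\end{proof}

We turn to Theorem \ref{t2}. In polar coordinates,
$$
\vol_{n-1}(K\cap C_\alpha(\xi)\cap rB^n)=\int_0^rs^{n-2}\,\sigma(\{\theta\in S_\alpha(\xi):\rho_K(\theta)\geq s\})\,ds.
$$
Thus (\ref{e1}) says that $\rho_K$ and $\rho_L$ have the same distribution on each $S_\alpha(\xi)$. Setting $f=1/\rho_K$ and $g=1/\rho_L$, we obtain
\begin{equation}\label{e6}
\int_{S_\alpha(\xi)}(\Phi\circ f-\Phi\circ g)\,d\sigma=0
\end{equation}
for every $\xi\in S^{n-1}$ and every continuous $\Phi:\R\to\C$. Assume that $f\neq g$. We reach a contradiction in each of the three cases.

{\bf Case 1.} Let $n\neq4$. Choose $\theta_0$ with $f(\theta_0)\neq g(\theta_0)$, and a continuous $\Phi$ equal to $1$ near $f(\theta_0)$ and to $0$ near $g(\theta_0)$. Then $u=\Phi\circ f-\Phi\circ g$ equals $1$ near $\theta_0$. Its spectrum is sparse by (F1) and Lemma \ref{l1}. Hence $u\equiv1$ by Lemma \ref{l2}, which contradicts (\ref{e6}).

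{\bf Case 2.} Let $n=4$ and let $\alpha/\pi$ be irrational. The set (\ref{e2}) is empty, so (F1) gives $f-g=0$.

{\bf Case 3.} Let $n=4$ and let $K,L$ be convex. For use in Section \ref{s4}, we allow $\alpha=\pi/4$ until the last step. From now on, ``regular'' means regular for both $f$ and $g$.

By (\ref{e6}), $f-g$ is not constant, so $\nabla f\neq\nabla g$ on a set of positive measure. At almost every point of this set we also have $f\neq g$. After interchanging $f$ and $g$ if necessary, we see that the set
$$
G:=\{x\in S^3\mbox{ regular}:\ f(x)\neq g(x),\ \nabla f(x)\neq\nabla g(x),\ \nabla f(x)\neq0\}
$$
has positive measure. For $x\in G$ put
$$
a=|\nabla f(x)|,\qquad \nu=a^{-1}\nabla f(x),\qquad H=a^{-1}\nabla^2f(x).
$$
Choose an orthonormal basis $e_1,e_2$ of $\{x,\nu\}^\perp$ in which the quadratic form of $H$, restricted to this plane, has a diagonal matrix
$$
M_0=\diag(\kappa_1,\kappa_2),\qquad \kappa_j=\tan\varphi_j,\quad|\varphi_j|<\pi/2.
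$$
The numbers $\kappa_1,\kappa_2$ are the principal curvatures of the level set of $f$ at $x$. For $\tau\in\R$ we define
$$
x_\tau=x\cos\tau+\nu\sin\tau,\qquad \nu_\tau=-x\sin\tau+\nu\cos\tau.
$$
By (\ref{e5}), the map $T_\tau:G\to S^3$, $T_\tau(x)=x_\tau$, has a first order expansion at each point of $G$, and its derivative satisfies
\begin{equation}\label{e7}
dT_\tau(e_j)=(\cos\tau+\kappa_j\sin\tau)e_j,\qquad dT_\tau(\nu)\in\nu_\tau+\Span\{e_1,e_2\}.
\end{equation}

\begin{lem}\label{l4}
Let $\tau=2\alpha$ or $\tau=-2\alpha$. For almost every $x\in G$ the following statements hold.
\begin{itemize}
\item[(a)] The point $x_\tau$ is regular, and exactly one function $h\in\{f,g\}$ satisfies $\nabla h(x_\tau)=a\nu_\tau$.
\item[(b)] For this $h$, the quadratic form of $a^{-1}\nabla^2h(x_\tau)$, restricted to the plane $\Span\{e_1,e_2\}$, has the matrix $\diag(\tan(\varphi_1-\tau),\tan(\varphi_2-\tau))$.
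\item[(c)] $(\cos\tau+\kappa_1\sin\tau)(\cos\tau+\kappa_2\sin\tau)=1$.
\end{itemize}
\end{lem}
\begin{proof}
{\em Step 1: an exact identity.} Fix $x\in G$. For $N>0$ let
$$
u_N=e^{-iN(f-f(x))/a}-e^{-iN(g-f(x))/a}.
$$
By (\ref{e6}), (F1) and (\ref{e2}), every $k$ in the spectrum of $u_N$ satisfies $e^{-ik\tau}=e^{i\tau}$. If $z\in\C^4$ and $\langle z,z\rangle=0$, then $\langle z,\theta\rangle^k$ is a spherical harmonic of degree $k$. Expanding the exponentials, we obtain
\begin{equation}\label{e8}
\int_{S^3}u_N(\theta)\exp\langle e^{-i\tau}z,\theta\rangle\,d\sigma(\theta)=e^{i\tau}\int_{S^3}u_N(\theta)\exp\langle z,\theta\rangle\,d\sigma(\theta).
\end{equation}

For $s\in\{0,\tau\}$, put $\zeta_s=x_s+i\nu_s=e^{-is}\zeta_0$. Given $\beta\in\C^2$ and $\gamma\in\R$, define
$$
z_s(\beta)=\Big(1+\frac{\gamma}{\sqrt N}\Big)\Big(N\zeta_s+\sqrt N(\beta_1e_1+\beta_2e_2)-\frac{\langle\beta,\beta\rangle}{4}\,\overline{\zeta_s}\Big).
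$$
Since $\langle\zeta_s,\zeta_s\rangle=0$ and $\langle\zeta_s,\overline{\zeta_s}\rangle=2$, we have $\langle z_s(\beta),z_s(\beta)\rangle=0$. Moreover,
\begin{equation}\label{e9}
z_\tau(\beta)=e^{-i\tau}z_0(e^{i\tau}\beta).
\end{equation}

{\em Step 2: passing to the limit.} For $\eta=(\eta',\eta_3)\in\R^2\times\R$ with $|\eta|^2<N/2$, set
$$
v_s(\eta)=\eta_1e_1+\eta_2e_2+\eta_3\nu_s,\qquad \theta_{s,N}(\eta)=\sqrt{1-\frac{|\eta|^2}{N}}\;x_s+\frac{v_s(\eta)}{\sqrt N},
$$
$$
A_{s,N}(\eta)=u_N(\theta_{s,N}(\eta))\,e^{i\sqrt N\eta_3},
$$
and let $A_{s,N}(\eta)=0$ for all other $\eta$. Note that $|A_{s,N}|\leq2$. By Dirichlet's approximation theorem there is a sequence $N\to\infty$ along which
$$
e^{-iN(f(x_\tau)-f(x))/a}\to1,\qquad e^{-iN(g(x_\tau)-f(x))/a}\to1.
$$
Passing to a subsequence, we may assume that $A_{s,N}\to A_s$ in the weak$^*$ topology of $L^\infty(\R^3)$ for $s=0,\tau$.

If $x_s$ is regular, the limit can be computed. By (\ref{e4}), the term of $A_{s,N}$ coming from $h\in\{f,g\}$ equals, up to sign,
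$$
e^{-iN(h(x_s)-f(x))/a}\exp\Big(-i\sqrt N\Big\langle\frac{\nabla h(x_s)}{a}-\nu_s,v_s\Big\rangle-\frac{i}{2a}\langle\nabla^2h(x_s)v_s,v_s\rangle+o(1)\Big),
$$
locally uniformly in $\eta$. When $\nabla h(x_s)\neq a\nu_s$, this term tends weakly to zero by the Riemann--Lebesgue lemma. Consequently,
\begin{equation}\label{e10}
A_0(\eta)=\exp\big(-\tfrac i2\langle Hv_0,v_0\rangle\big),
\end{equation}
and, provided that $x_\tau$ is regular,
\begin{equation}\label{e11}
A_\tau(\eta)=\delta_f\,e^{-\frac{i}{2a}\langle\nabla^2f(x_\tau)v_\tau,v_\tau\rangle}-\delta_g\,e^{-\frac{i}{2a}\langle\nabla^2g(x_\tau)v_\tau,v_\tau\rangle}.
\end{equation}
Here, $\delta_h=1$ if $\nabla h(x_\tau)=a\nu_\tau$, and $\delta_h=0$ otherwise.

Next, for fixed $\beta$ and $\gamma$ we have, locally uniformly in $\eta$,
\begin{multline*}
\langle z_s(\beta),\theta_{s,N}(\eta)\rangle-N-\gamma\sqrt N\\
=i\sqrt N\eta_3+i\gamma\eta_3-\frac{|\eta|^2}{2}+\langle\beta,\eta'\rangle-\frac{\langle\beta,\beta\rangle}{4}+o(1).
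\end{multline*}
For large $N$, the real part of the left side is at most $-|\eta|^2/4+C(1+|\eta|)$ on the whole ball $|\eta|^2<N/2$. On the part of $S^3$ not covered by $\theta_{s,N}$, the real part of $\langle z_s(\beta),\theta\rangle-N-\gamma\sqrt N$ is at most $-N/5$. In the coordinates $\eta$ we have $d\sigma=N^{-3/2}(1-|\eta|^2/N)^{-1/2}d\eta$.

For $A\in L^\infty(\R^2)$ define the entire function
$$
\mathcal B[A](\beta):=\int_{\R^2}A(y)\exp\Big(-\frac{|y|^2}{2}+\langle\beta,y\rangle-\frac{\langle\beta,\beta\rangle}{4}\Big)dy.
$$
We take $z=z_0(e^{i\tau}\beta)$ in (\ref{e8}), use (\ref{e9}), and multiply by $N^{3/2}e^{-N-\gamma\sqrt N}$. By the estimates above and dominated convergence, the functions integrated against $A_{s,N}$ converge in $L^1(\R^3)$. In the limit we get
$$
\int_\R\Big(\mathcal B[A_\tau(\cdot,\eta_3)](\beta)-e^{i\tau}\mathcal B[A_0(\cdot,\eta_3)](e^{i\tau}\beta)\Big)e^{-\eta_3^2/2+i\gamma\eta_3}\,d\eta_3=0
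$$
for all $\beta$ and $\gamma$. Apply the uniqueness theorem for the Fourier transform for a countable dense set of $\beta$, and use continuity in $\beta$. It follows that for almost every $\eta_3$,
\begin{equation}\label{e12}
\mathcal B[A_\tau(\cdot,\eta_3)](\beta)=e^{i\tau}\,\mathcal B[A_0(\cdot,\eta_3)](e^{i\tau}\beta)\qquad\mbox{for all }\beta\in\C^2.
\end{equation}
This holds whether or not $x_\tau$ is regular.

{\em Step 3: the point $x_\tau$ is regular for almost every $x$.} Let $M$ be a real symmetric $2\times2$ matrix, let $\ell\in\R^2$, and let $A(y)=\exp(-\frac i2\langle My,y\rangle-i\langle\ell,y\rangle)$. A Gaussian integration gives
\begin{equation}\label{e13}
\mathcal B[A](\beta)=c_M\exp\Big(\frac12\big\langle(I+iM)^{-1}(\beta-i\ell),\beta-i\ell\big\rangle-\frac{\langle\beta,\beta\rangle}{4}\Big),
\end{equation}
where $c_M$ depends only on $M$ and $c_M^2=4\pi^2/\det(I+iM)$. We will also use the identity $(1+i\tan\varphi)^{-1}=e^{-i\varphi}\cos\varphi$.

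We claim that $\cos(\varphi_j-\tau)\neq0$ for $j=1,2$. Suppose, for instance, that $e^{i(\tau-\varphi_1)}=\pm i$. Fix $\eta_3$ for which $A_\tau(\cdot,\eta_3)$ is bounded and (\ref{e12}) holds, and take $\beta=(it,0)$ with $t\in\R$. By the Riemann--Lebesgue lemma, the left side of (\ref{e12}) is $o(e^{t^2/4})$ as $t\to\infty$. By (\ref{e10}), $A_0(\cdot,\eta_3)$ is a unimodular multiple of a function $A$ as above, with $M=M_0$. So, by (\ref{e13}), the right side of (\ref{e12}) is a nonzero constant times
$$
\exp\Big(-\frac{t^2}{4}e^{2i(\tau-\varphi_1)}+t\,\ell_1\cos\varphi_1\,e^{i(\tau-\varphi_1)}\Big).
$$
The modulus of this exponential is $e^{t^2/4}$, and this contradiction proves the claim.

Since $\cos\tau+\kappa_j\sin\tau=\cos(\varphi_j-\tau)/\cos\varphi_j$, the claim and (\ref{e7}) show that $dT_\tau$ is invertible at every point of $G$. By Lemma \ref{l3}, $x_\tau$ is regular for almost every $x\in G$.

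{\em Step 4: conclusion.} Let $x_\tau$ be regular. By (\ref{e10}) and (\ref{e11}), both sides of (\ref{e12}) are continuous in $\eta_3$, so we may set $\eta_3=0$. For $\ell=0$, the exponent in (\ref{e13}) is $\frac14\langle U_M\beta,\beta\rangle$, where the symmetric matrix $U_M=(I-iM)(I+iM)^{-1}$ determines $M$. Let $M_h$ be the matrix of the quadratic form of $a^{-1}\nabla^2h(x_\tau)$ on $\Span\{e_1,e_2\}$. Then (\ref{e12}) becomes
$$
\delta_f\,c_{M_f}e^{\frac14\langle U_{M_f}\beta,\beta\rangle}-\delta_g\,c_{M_g}e^{\frac14\langle U_{M_g}\beta,\beta\rangle}=e^{i\tau}c_{M_0}\exp\Big(\frac{e^{2i\tau}}{4}\langle U_{M_0}\beta,\beta\rangle\Big).
$$
The right side is not zero, so $\delta_f$ and $\delta_g$ do not both vanish. Exponentials of distinct quadratic forms are linearly independent. Hence $\delta_f=\delta_g=1$ would force $M_f=M_g$, and then the left side would be zero. This proves (a).

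For the function $h$ in (a), we now have
$$
U_{M_h}=e^{2i\tau}U_{M_0}=\diag(e^{-2i(\varphi_1-\tau)},e^{-2i(\varphi_2-\tau)}),\qquad c_{M_h}^2=e^{2i\tau}c_{M_0}^2.
$$
The first equality gives (b). The second then reads
$$
\prod_{j=1}^2e^{-i(\varphi_j-\tau)}\cos(\varphi_j-\tau)=e^{2i\tau}\prod_{j=1}^2e^{-i\varphi_j}\cos\varphi_j,
$$
which is (c).
\end{proof}

We return to Case 3. Applying Lemma \ref{l4}(c) with both signs of $\tau$, we find that
$$
\cos^2 2\alpha\pm(\kappa_1+\kappa_2)\sin2\alpha\cos2\alpha+\kappa_1\kappa_2\sin^2 2\alpha=1
$$
almost everywhere on $G$. Since $\sin2\alpha\neq0$, this means that
\begin{equation}\label{e14}
\kappa_1\kappa_2=1\quad\mbox{and}\quad(\kappa_1+\kappa_2)\cos2\alpha=0\qquad\mbox{almost everywhere on }G.
\end{equation}
The numbers $\kappa_1,\kappa_2$ are real, so the first equation implies $\kappa_1+\kappa_2\neq0$. As $G$ has positive measure, we must have $\alpha=\pi/4$. This value is excluded in (iii), and Theorem \ref{t2} is proved. \qed

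\section{Proof of Theorem \ref{t1}}\label{s4}

We first check that a congruence between conical sections fixes the apex. After that, only one dimension and one aperture remain to be treated.

\begin{lem}\label{l5}
Let $K,L$ be star bodies, and let $\psi$ be an isometry of $\R^n$ mapping $K\cap C_\alpha(\xi)$ onto $L\cap C_\alpha(\xi)$. Then $\psi\in O(n)$, $\psi(S_\alpha(\xi))=S_\alpha(\xi)$, and $\rho_L\circ\psi=\rho_K$ on $S_\alpha(\xi)$.
\end{lem}
\begin{proof}
The set $K\cap C_\alpha(\xi)$ contains an initial segment of every generator of the cone, and the directions of the generators span $\R^n$. Hence $C_\alpha(\xi)$ contains segments issuing from $\psi(0)$ whose directions span $\R^n$. Away from the origin the cone is a smooth hypersurface, so $\psi(0)=0$ and $\psi\in O(n)$. It follows that $\psi$ maps the sphere $S_\alpha(\xi)$ isometrically into, and hence onto, itself. The last assertion is now immediate.
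\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l5}, condition (\ref{e1}) holds. In view of Theorem \ref{t2}, we may assume that $n=4$ and $\alpha=\pi/4$. Suppose that $K\neq L$, and keep the notation of Case 3 in Section \ref{s3}. For each $\xi$ there is an isometry $\psi_\xi$ of $S_\alpha(\xi)$ such that
\begin{equation}\label{e15}
g\circ\psi_\xi=f\qquad\mbox{on }S_\alpha(\xi).
\end{equation}
By (\ref{e14}), there are a sign $\varepsilon\in\{1,-1\}$ and a set $G'\subset G$ of positive measure on which $\varepsilon\kappa_1>0$, $\varepsilon\kappa_2>0$, and the conclusions of Lemma \ref{l4} hold with $\tau=\varepsilon\pi/2$. We will find a subsphere on which $\psi_\xi$ has to take a strict local minimum to a strict local maximum.

Fix a countable family of closed caps whose interiors form a base for the topology of $S^3$. For $D$ in this family and $h\in\{f,g\}$, put
$$
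m_{h,D}(\xi):=\min\{\varepsilon h(\theta):\theta\in D\cap S_\alpha(\xi)\}.
$$
We consider this function on the set $\Omega_{h,D}$ of those $\xi$ for which $D\cap S_\alpha(\xi)$ is nonempty and all minimum points lie in the interior of $D$. If $\xi\in\Omega_{h,D}$ and $\theta$ is a minimum point, then
\begin{equation}\label{e16}
m_{h,D}(R\xi)\leq\varepsilon h(R\theta)
\end{equation}
for all rotations $R$ close to the identity, with equality for $R=I$. It follows that, as $\xi'\to\xi$, the minimum points for $\xi'$ accumulate only at minimum points for $\xi$. Thus they stay in a compact subset of the interior of $D$. So $\Omega_{h,D}$ is open, and (\ref{e16}), applied at the points near $\xi$, shows that $m_{h,D}$ is locally Lipschitz on it.

Hence there is a null set $X\subset S^3$ with the following property: if $\xi\in(\Omega_{f,D}\cap\Omega_{g,D'})\setminus X$ and $m_{f,D}(\xi)=m_{g,D'}(\xi)$, then both functions are differentiable at $\xi$ and have the same gradient there. By (\ref{e7}) and the choice of $\varepsilon$, the derivative of $T_{\varepsilon\pi/4}$ is invertible on $G'$. By Lemma \ref{l3}, we can choose $x\in G'$ such that
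$$
\xi:=x_{\varepsilon\pi/4}\notin X.
$$
The plane $\Pi=\Span\{x,\nu\}$ contains $\xi$ and meets $S_\alpha(\xi)$ in exactly two points, $x$ and $x_\tau$.

Write a point near $x$ as $\sqrt{1-|\eta|^2}\,x+\eta_1e_1+\eta_2e_2+\eta_3\nu$. Since $\xi=(x+\varepsilon\nu)/\sqrt2$, the subsphere $S_\alpha(\xi)$ is given near $x$ by $\eta_3=\varepsilon|\eta'|^2/2+o(|\eta'|^2)$. By (\ref{e4}), on this subsphere
\begin{equation}\label{e17}
\varepsilon f=\varepsilon f(x)+\frac a2\sum_{j=1}^2(1+\varepsilon\kappa_j)\eta_j^2+o(|\eta'|^2).
\end{equation}
So $\varepsilon f$ has a strict local minimum on $S_\alpha(\xi)$ at $x$. By (\ref{e15}), $\varepsilon g$ has a strict local minimum on $S_\alpha(\xi)$ at $y:=\psi_\xi(x)$, with the same value. Choose caps $D$ and $D'$ from our family, containing $x$ and $y$ in their interiors, in which these points are the only minimum points of $\varepsilon f$ and $\varepsilon g$ on $S_\alpha(\xi)$, respectively. Since $\xi\notin X$, the functions $m_{f,D}$ and $m_{g,D'}$ have a common gradient $p\in\xi^\perp$ at $\xi$.

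We now locate $y$. Take $R=e^{tW}$ in (\ref{e16}), where $W$ is skew-symmetric, and differentiate at $t=0$. For $f$ this gives
\begin{equation}\label{e18}
\langle p,W\xi\rangle=\varepsilon\langle\nabla f(x),Wx\rangle\qquad\mbox{for all }W.
\end{equation}
For $g$, which is not yet known to be differentiable at $y$, it gives $\langle p,W\xi\rangle=0$ whenever $Wy=0$. As $W$ ranges over the skew-symmetric matrices with $Wy=0$, the vector $W\xi$ ranges over $\{\xi,y\}^\perp$. Hence $p\in\Span\{\xi,y\}$, and in the same way $p\in\Span\{\xi,x\}=\Pi$. Let $W_0$ generate the rotations of $\Pi$, so that $W_0x_s=\nu_s$ for all $s$. By (\ref{e18}), $\langle p,W_0\xi\rangle=\varepsilon a$, so $p\neq0$. Therefore
$$
\Span\{\xi,y\}=\Span\{\xi,p\}=\Pi,
$$
and $y$ is $x$ or $x_\tau$. Since $g(y)=f(x)\neq g(x)$, we conclude that $y=x_\tau$.

In particular, $y$ is regular. The vector $\nabla g(y)$ is normal to $S_\alpha(\xi)$, so it is a multiple of $\nu_\tau$. Differentiating (\ref{e16}) for $g$ with $R=e^{tW_0}$, we get $\varepsilon\langle\nabla g(y),\nu_\tau\rangle=\langle p,W_0\xi\rangle=\varepsilon a$. Thus $\nabla g(x_\tau)=a\nu_\tau$, and the function $h$ in Lemma \ref{l4} is $g$. The diagonal entries in Lemma \ref{l4}(b) are $\tan(\varphi_j-\tau)=-1/\kappa_j$. Since $\xi=(x_\tau-\varepsilon\nu_\tau)/\sqrt2$, the computation that led to (\ref{e17}) now shows that, on $S_\alpha(\xi)$ near $y$,
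$$
\varepsilon g=\varepsilon g(y)-\frac a2\sum_{j=1}^2\Big(1+\frac{\varepsilon}{\kappa_j}\Big)\eta_j^2+o(|\eta'|^2).
$$
So $\varepsilon g$ has a strict local maximum on $S_\alpha(\xi)$ at $y$, where it also has a strict local minimum. This contradiction shows that $K=L$.
\end{proof}

\begin{rem}
By Lemma \ref{l5} and Theorem \ref{t2}, Theorem \ref{t1} holds for all star bodies, except possibly when $n=4$ and $\alpha/\pi$ is rational. In that case we used convexity only to know that $f$ and $g$ are Lipschitz and satisfy (\ref{e4}) and (\ref{e5}) almost everywhere, so star bodies with $C^2$ radial functions are covered as well. Our arguments leave two questions open. Does Theorem \ref{t1} hold for arbitrary star bodies in $\R^4$? Does condition (\ref{e1}) alone determine a convex body in $\R^4$ when $\alpha=\pi/4$?
\end{rem}

\end{document}
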